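\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\hatC}{\widehat{\mathcal{C}}}
\newcommand{\hatg}{\widehat{g}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\CT}{\mathrm{CT}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Knot conormals in the resolved conifold:\\ a short proof of moduli compactness
\thanks{Math subject classification: 32Q65, 53D12, 53D45.}
\thanks{Keywords: conifold transition, conormal bundle, Gromov convergence, plurisubharmonic function.}}
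\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Koshkin's theorem that the moduli spaces of holomorphic curves in the resolved conifold ending on the conifold transition of a perturbed knot conormal are compact. An explicit plurisubharmonic function and the Stokes formula take the place of the curvature, injectivity radius, distance and monotonicity estimates. The proof works for every size of the perturbation. It also shows that all non-constant curves lie in one compact set, whatever their genus and homology class.
\end{abstract}

\section*{Introduction}

E.\,Witten \cite{W} interpreted the Chern-Simons theory on $S^3$ as a theory of open strings in $T^\ast S^3$, and R.\,Gopakumar and C.\,Vafa \cite{GV} proposed that it is dual to the Gromov-Witten theory of the resolved conifold $\hatC$. According to H.\,Ooguri and C.\,Vafa \cite{OV}, invariants of a knot $k$ should then count holomorphic curves in $\hatC$ ending on a submanifold that comes from the conormal bundle of $k$. S.\,Koshkin \cite{K} constructed such a submanifold $L$ for every knot, by shifting the conormal bundle off the zero section and carrying it through the conifold transition. His main theorem \cite[Theorem 5]{K} says that the moduli spaces of curves ending on $L$ are compact.

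There are two difficulties. Curves might escape to infinity, since $\hatC$ and $L$ are not compact. Their areas might also grow within one homology class, since $L$ need not be Lagrangian for the standard K\"ahler form. The argument of \cite{K} goes through Sikorav's compactness theorem \cite{S}, which rests on the monotonicity lemma. It requires a uniformly tame form, bounds on the curvature and injectivity radius of $\hatC$, a comparison of intrinsic and extrinsic distances on $L$, an area bound, and a compact set that every curve meets.

Later work took a more symplectic route. D.-E.\,Diaconescu, V.\,Shende and C.\,Vafa \cite{DSV} move lifted conormals into $\hatC$ by symplectic surgery. T.\,Ekholm and V.\,Shende \cite{ES} regard the shifted conormal as an asymptotically cylindrical Lagrangian, confine curves of finite area to compact sets, and prove the Ooguri-Vafa prediction for the HOMFLYPT polynomial. They use generic almost complex structures that are translation invariant at infinity.

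Here we keep the explicit submanifold and the integrable complex structure of \cite{K}, and we confine the curves before knowing anything about their areas. Let $r$ be the suitably normalized distance to the vertex of the conifold, $t$ the arclength on the knot and $\ve$ the size of the shift. The proof starts from the identity
$$
d^cr|_L=-\ve\,dt.
$$
Adding one explicit term to $r$ cancels the right-hand side, and by homogeneity the sum is still plurisubharmonic far from the vertex. The Stokes formula then keeps all non-constant curves in a fixed compact set. On that set the area bound is soft, because $dt$ is closed and $H^2(L,\R)=0$. The only result we quote is the Gromov compactness theorem for curves that stay in a compact set. No lemma of \cite{K} is used.

The tools are familiar. The K\"ahler structure with potential $r$ on the cone is the one known from the Kepler problem, see \cite{R}. Maximum principles for Lagrangians that are conical at infinity appear in \cite{EHS,Oh}, and an integrated version in \cite[Lemma 7.2]{AS}. Almost holomorphic extension from totally real submanifolds, and adapting potentials to such submanifolds, are standard in complex analysis \cite{HW,DS}. Our contribution is the function \eqref{e:rho}, which makes the maximum principle available for the non-conical $L$, and the resulting proof.

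Section~\ref{S:1} recalls the construction of $L$ and proves the identity above. Section~\ref{S:2} confines the curves. In Section~\ref{S:3} we bound their areas and obtain the main result, Theorem~\ref{T:main}. Section~\ref{S:4}, which the proof does not need, recovers the bounded geometry statements of \cite{K}.

\section{The conifold and perturbed conormal bundles}\label{S:1}

Write points of $\C^4$ as $z=x+iy$ with $x,y\in\R^4$. A dot denotes the complex bilinear extension of the Euclidean product. Put $r:=|z|/\sqrt2$. The {\bf conifold} is
$$
\calC:=\{z\in\C^4\mid z\cdot z=0\}=\{x+iy\mid |x|=|y|,\ x\cdot y=0\},
$$
so $r=|x|=|y|$ on it. In the coordinates $w=(z_1+iz_2,\,-z_3+iz_4,\,z_3+iz_4,\,z_1-iz_2)$ its equation is $w_1w_4=w_2w_3$, and the {\bf resolved conifold} is the complex manifold
$$
\hatC:=\{([a:b],w)\in\CP^1\times\C^4\mid bw_1=aw_2,\ bw_3=aw_4\}.
$$
Let $J$ be its complex structure, $\pi_1,\pi_2$ the projections to $\CP^1$ and $\C^4$, and $\hatg:=\pi_1^\ast g_{FS}+\pi_2^\ast g_{st}$ the induced metric. The map $\pi_2$ is proper. It contracts the zero section $Z\simeq\CP^1$ to the origin and is a biholomorphism of $\hatC\setminus Z$ onto $\calC\setminus\{0\}$. We identify these two manifolds and regard $r$ as a function on $\hatC$, with compact sublevel sets.

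Realize $T^\ast S^3$ as $\{(u,p)\in\R^4\times\R^4\mid |u|=1,\ u\cdot p=0\}$. The contraction $F(u,p):=|p|u+ip$ maps the complement of the zero section diffeomorphically onto $\calC\setminus\{0\}$. Let $k:S^1\to S^3$ be a smooth knot parametrized by arclength $t$, so that
$$
k\cdot\dot k=0,\qquad \dot k\cdot\dot k=1,\qquad k\cdot\ddot k=-1.
$$

\begin{definition}[\cite{K}]
For $\ve>0$ the perturbed conormal bundle of $k$ is
$$
N^\ast_{k,\ve}:=\{(k(t),p+\ve\dot k(t))\mid t\in S^1,\ p\cdot k(t)=p\cdot\dot k(t)=0\}.
$$
Its conifold transition is $L=L_\ve=\CT(N^\ast_{k,\ve}):=\pi_2^{-1}\circ F(N^\ast_{k,\ve})$.
\end{definition}

Thus $L$ is a properly embedded copy of $S^1\times\R^2$ in $\hatC$, on which
\begin{equation}\label{e:L}
x=r\,k(t),\qquad y\cdot k(t)=0,\qquad y\cdot\dot k(t)=\ve,\qquad r\geq\ve.
\end{equation}
In particular $L$ is disjoint from $Z$. We write $|_L$ for the pullback of forms to $L$.

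For a real function $\rho$ set $d^c\rho:=-d\rho\circ J$, so $d^cx_j=dy_j$ and $d^cy_j=-dx_j$. The function is {\bf plurisubharmonic} if $dd^c\rho(v,Jv)\geq0$ for all $v$, and strictly so if the inequality is strict for $v\neq0$. For a function $\theta$ of one variable the chain rule gives
\begin{equation}\label{e:chain}
dd^c(\theta\circ\rho)(v,Jv)=\theta'(\rho)\,dd^c\rho(v,Jv)+\theta''(\rho)\bigl(d\rho(v)^2+d\rho(Jv)^2\bigr).
\end{equation}

\begin{lemma}\label{L:r}
The function $r$ is strictly plurisubharmonic on $\C^4\setminus\{0\}$, and $d^cr|_L=-\ve\,dt$.
\end{lemma}

\begin{proof}
We have $dd^cr(v,Jv)=H(v,v)+H(Jv,Jv)$, where $H$ is the real Hessian of $r$. The Hessian of the Euclidean norm is non-negative and its kernel is the real radial line. For $v\neq0$ this line cannot contain both $v$ and $Jv$, which proves the first claim.

Since $x\cdot y=0$ on $\calC$, there we have
$$
d^cr=\frac{x\cdot dy-y\cdot dx}{2r}=-\frac{y\cdot dx}{r}.
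$$
On $L$ equations \eqref{e:L} give $dx=k\,dr+r\dot k\,dt$ and $y\cdot dx=\ve r\,dt$.
\end{proof}

\section{Confinement of holomorphic curves}\label{S:2}

By a {\bf curve ending on $L$} we mean, as in \cite{K,L}, a continuous map $f:(\Sigma,\partial\Sigma)\to(\hatC,L)$ from a compact connected nodal Riemann surface, whose lift to the normalization is holomorphic and smooth up to the boundary. The boundary may be empty.

We want to correct $r$ so that its $d^c$ vanishes on $L$. For this we extend $t$ to a complex-valued function whose differential is complex linear at the points of $L$. By \eqref{e:L}, $t$ solves the equation $z\cdot\dot k(t)=i\ve$ on $L$, and one step of Newton's method for this equation turns an arbitrary extension into one of the required kind.

Let $U\subset S^3$ be a tubular neighborhood of the knot, with a smooth map $\tau:U\to S^1$ such that $\tau(k(t))=t$. As $k\cdot\ddot k=-1$, we can take $U$ so thin that $u\cdot\ddot k(\tau(u))<0$ for $u\in U$. Let $\chi$ be a smooth function with compact support in $U$, equal to $1$ near the knot. Regard $\tau$ and $\chi$ as functions of $z\in\calC\setminus\{0\}$ by evaluating them at $u=x/r$, and define
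\begin{equation}\label{e:rho}
\rho_\ve:=r+\ve\,\chi\,\im q,\qquad q:=\frac{z\cdot\dot k(\tau)-i\ve}{z\cdot\ddot k(\tau)}.
\end{equation}
The denominator has negative real part when $x/r\in U$. Extending the second summand by zero, we get a smooth function of $(z,\ve)\in(\calC\setminus\{0\})\times\R$. By inspection,
\begin{equation}\label{e:hom}
\rho_0=r,\qquad \rho_{s\ve}(sz)=s\,\rho_\ve(z)\quad\text{for }s>0.
\end{equation}

\begin{lemma}\label{L:rho}
{\rm (i)} $d^c\rho_\ve|_L=0$.

{\rm (ii)} There is $\delta>0$, independent of $\ve$, such that on $\{r\geq\ve/\delta\}$ the function $\rho_\ve$ is strictly plurisubharmonic and $r/2<\rho_\ve<2r$.
\end{lemma}

\begin{proof}
(i) Near $L$ we have $\chi=1$. On $L$ we have $\tau=t$, and the numerator of $q$ vanishes by \eqref{e:L}. Hence at the points of $L$, on the whole tangent space of $\calC$,
$$
dq=\mu+d\tau,\qquad\text{where }\ \mu:=\frac{\dot k(t)\cdot dz}{z\cdot\ddot k(t)}\ \text{ is complex linear.}
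$$
If $v$ is tangent to $L$ then $dq(v)=0$, so $\mu(v)=-dt(v)$ and $\mu(Jv)=-i\,dt(v)$. Since $d\tau$ is real,
$$
d^c(\im q)(v)=-\im dq(Jv)=dt(v).
$$
By Lemma~\ref{L:r}, $d^c\rho_\ve|_L=-\ve\,dt+\ve\,dt=0$.

(ii) The set $\{r=1\}\subset\calC$ is compact and $\rho_0=r$ is strictly plurisubharmonic. So there is $\delta>0$ such that for $0\leq\ve'\leq\delta$ the function $\rho_{\ve'}$ is strictly plurisubharmonic at every point of this set and has values in $(1/2,2)$ there. Suppose $s:=r(z_0)\geq\ve/\delta$. By \eqref{e:hom}, $\rho_\ve(z)=s\,\rho_{\ve/s}(z/s)$ for all $z$. The dilation $z\mapsto z/s$ is holomorphic and takes $z_0$ into $\{r=1\}$, and $\ve/s\leq\delta$. Both claims at $z_0$ follow.
\end{proof}

\begin{lemma}[Confinement]\label{L:conf}
Every non-constant curve ending on $L$ lies in the compact set $K:=\{r\leq6\ve/\delta\}\subset\hatC$.
\end{lemma}

\begin{proof}
Put $R:=\ve/\delta$. Choose a smooth function $\theta$ with $\theta=0$ on $(-\infty,3R]$ and $\theta''>0$ on $(3R,\infty)$. On the latter interval $\theta$ and $\theta'$ are positive too. Set
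$$
\psi:=\theta\circ\rho_\ve\ \text{ on }\{r>R\},\qquad \psi:=0\ \text{ on }\{r\leq R\}.
$$
We apply Lemma~\ref{L:rho}. As $\rho_\ve<2r$, the function $\psi$ vanishes on $\{r<3R/2\}$, so it is smooth on $\hatC$. As $\rho_\ve>r/2$, it is positive outside $K$. By \eqref{e:chain} it is plurisubharmonic, and strictly so where $\psi>0$. Finally, $d^c\psi|_L=0$.

Let $f$ be a curve ending on $L$ and $S$ a component of the normalization of its domain. By the Stokes formula
$$
\int_Sf^\ast dd^c\psi=\int_{\partial S}f^\ast d^c\psi=0.
$$
The integrand on the left is non-negative because $f$ is holomorphic, so it vanishes. Therefore $df=0$ wherever $\psi\circ f>0$. Where $\psi=0$ we have $d\psi=0$, since $\psi\geq0$. Thus $d(\psi\circ f)=0$ on every $S$, and $\psi\circ f$ is constant on the connected surface $\Sigma$. If this constant is positive, then $df=0$ everywhere and $f$ is constant. If it is zero, then $f(\Sigma)\subset K$.
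\end{proof}

\section{Compactness of the moduli}\label{S:3}

It remains to bound the areas, and now we only have to tame $J$ on a compact set.

\begin{lemma}[Taming]\label{L:tame}
There are a closed $2$-form $\Omega$ on $\hatC$ and a constant $c>0$ such that $\Omega|_L=0$ and $\Omega(v,Jv)\geq c\,\hatg(v,v)$ for all tangent vectors $v$ at the points of $K$.
\end{lemma}

\begin{proof}
Choose a smooth convex function $\varphi$ on $[0,\infty)$ that equals $s^2$ near $s=0$ and is affine on $[\ve,\infty)$. Then $\varphi\circ r$ is smooth and strictly plurisubharmonic on $\C^4$. Indeed, it equals $|z|^2/2$ near the origin, and elsewhere Lemma~\ref{L:r} and \eqref{e:chain} apply because $\varphi'>0$. Let $\omega_0:=\pi_2^\ast dd^c(\varphi\circ r)$. Since $r\geq\ve$ on $L$, Lemma~\ref{L:r} gives
$$
\omega_0|_L=d\bigl(-\varphi'(\ve)\,\ve\,dt\bigr)=0.
$$

Let $\omega_{FS}$ be the Fubini-Study form. As $H^2(L,\R)=0$, the form $\pi_1^\ast\omega_{FS}|_L$ has a primitive. Since $L$ is properly embedded and disjoint from $Z$, this primitive extends to a $1$-form $\eta$ on $\hatC$ that vanishes near $Z$. Then $\sigma:=\pi_1^\ast\omega_{FS}-d\eta$ is closed, $\sigma|_L=0$, and $\sigma=\pi_1^\ast\omega_{FS}$ near $Z$.

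Consider the compact set of unit tangent vectors $v$ at the points of $K$. On it $\omega_0(v,Jv)\geq0$, with equality only if $d\pi_2(v)=0$. In that case $v$ is based at a point of $Z$ and $d\pi_1(v)\neq0$, so $\sigma(v,Jv)>0$. Hence $\omega_0(v,Jv)$ is bounded below by a positive constant on the compact subset where $\sigma(v,Jv)\leq0$. For large $N$ the form $\Omega:=N\omega_0+\sigma$ therefore has $\Omega(v,Jv)>0$ on the whole set, and we take $c$ to be the minimum.
\end{proof}

A curve is {\bf stable} if its automorphism group is finite. It has type $(g,h)$ if smoothing the nodes of its domain gives a surface of genus $g$ with $h$ boundary circles.

\begin{definition}[\cite{K,L}]
For $\alpha\in H_2(\hatC,L)$ and $\beta_1,\dots,\beta_h\in H_1(L)$, let $\Mbar_{g,h}(\hatC,L\mid\alpha,\beta_1,\dots,\beta_h)$ be the space of isomorphism classes of stable curves of type $(g,h)$ ending on $L$, with $f_\ast[\Sigma]=\alpha$ and boundary classes $\beta_i$. It carries the topology of Gromov convergence.
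\end{definition}

As in \cite{K}, compactness means that every sequence has a Gromov convergent subsequence with limit in the same space. We use the classical compactness theorem in the following form. It is often stated for compact manifolds, but only a neighborhood of $K$ enters its proof, and \cite{S,IS} allow non-compact targets. See \cite[Theorem 1.1]{L} for the language of stable maps.

\begin{theorem}[Gromov compactness \cite{Gr,Ye,S,IS}]\label{T:Gr}
Let $(M,\Omega)$ be a symplectic manifold with a smooth tame almost complex structure, $L\subset M$ a properly embedded Lagrangian submanifold, and $K\subset M$ a compact set. Any sequence of stable curves of type $(g,h)$ ending on $L$, with images in $K$ and uniformly bounded areas, has a subsequence that Gromov converges to a stable curve of type $(g,h)$ ending on $L$. The relative homology class and the boundary classes of the limit are those of all sufficiently late terms of the subsequence.
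\end{theorem}

\begin{theorem}\label{T:main}
Let $k$ be a smooth knot in $S^3$ and let $\ve>0$. For all $g,h,\beta_1,\dots,\beta_h$ and every non-zero $\alpha\in H_2(\hatC,\CT(N^\ast_{k,\ve}))$, the moduli space
$$
\Mbar_{g,h}(\hatC,\CT(N^\ast_{k,\ve})\mid\alpha,\beta_1,\dots,\beta_h)
$$
is compact. All of its curves lie in $\{r\leq C_k\,\ve\}$, where $C_k$ depends only on $k$.
\end{theorem}

\begin{proof}
A curve $f$ in the moduli space is non-constant because $\alpha\neq0$. By Lemma~\ref{L:conf} it lies in $K$, which is the second claim with $C_k=6/\delta$. The form $\Omega$ of Lemma~\ref{L:tame} is closed and vanishes on $L$, so it defines a class $[\Omega]\in H^2(\hatC,L;\R)$, and
$$
\Area(f)\leq c^{-1}\int_\Sigma f^\ast\Omega=c^{-1}\langle[\Omega],\alpha\rangle.
$$
Let $M\supset K$ be the open subset of $\hatC$ on which $\Omega$ tames $J$. There $\Omega$ is symplectic and $L\cap M$ is a properly embedded Lagrangian. Theorem~\ref{T:Gr} now gives a convergent subsequence of any sequence in the moduli space, with limit of the same type and in the same classes.
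\end{proof}

\begin{remark}
The size of $\ve$ cannot matter, because dilations are automorphisms of $\hatC$ and $L_\ve=\ve L_1$. This points to a step that needs repair in the arXiv version of \cite{K}. The taming form of its Section 3 comes from a vector field $\xi$ on $\R^4$ with $\ve\|D\xi\|<1$. The commutative square used there requires $\xi(\ve k(t))=\dot k(t)$, and differentiating gives $\ve\|D\xi\|\geq|\ddot k|\geq1$. The proof above avoids this step, and Proposition~\ref{P:geom}(iii) below supplies the conclusion it was meant to give.
\end{remark}

\section{Bounded geometry revisited}\label{S:4}

Theorem~\ref{T:main} is proved at this point. For completeness we show that the geometric statements which precede it in \cite{K} also follow from homogeneity. Bounded geometry of cylindrical ends is well known, compare \cite{GPS}.

\begin{proposition}\label{P:geom}
For every $\ve>0$ the following hold.

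{\rm (i)} $(\hatC,\hatg)$ has bounded curvature and positive injectivity radius.

{\rm (ii)} There are $C,\ell>0$ such that $\dist^L\leq C\dist^{\hatC}$ for all pairs of points of $L$ with $\dist^{\hatC}<\ell$.

{\rm (iii)} $L$ is Lagrangian for an exact K\"ahler form $\widetilde\omega$ on $\hatC\setminus Z$ whose metric is uniformly equivalent to $\hatg$ on $\{r\geq\ve/2\}$.
\end{proposition}

\begin{proof}
In the proof of Lemma~\ref{L:conf} take $\theta(\lambda)=\lambda^2+a\lambda+b$ for large $\lambda$, and put $\widetilde\omega:=dd^c(r+\psi)$. This form is exact and K\"ahler on $\hatC\setminus Z$, and $\widetilde\omega|_L=0$ by Lemma~\ref{L:r}.

The uniform bounds hold on compact sets, so it suffices to check them near $\{r=s\}$ for large $s$. Identify $\{s/2\leq r\leq2s\}$ with the compact shell $A:=\{1/2\leq r\leq2\}$ by dilation, and divide $\hatg$ and $\widetilde\omega$ by $s^2$. By \eqref{e:hom} the metric, the form and the submanifold become
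$$
\pi_2^\ast g_{st}+s^{-2}\pi_1^\ast g_{FS},\qquad
dd^c\bigl(\rho_{\ve/s}^2+s^{-1}(a\rho_{\ve/s}+r)\bigr),\qquad L_{\ve/s}.
$$
As $s\to\infty$ they converge smoothly on $A$ to the metric $\pi_2^\ast g_{st}$, the K\"ahler form $dd^c(r^2)$ and the smooth submanifold $F(N^\ast_{k,0})\cap A$. So the rescaled objects satisfy all the bounds near $\{r=1\}$ with constants independent of $s$. Multiplying back by $s^2\geq1$ decreases the size of the curvature, increases the injectivity radius and $\ell$, and leaves the comparison constants unchanged.
\end{proof}

\section*{Conclusions}

The knot entered the proof only through equations \eqref{e:L} and the vanishing of $H^2(L,\R)$. The argument therefore applies to links as well, with $S^1$ replaced by a finite union of circles.

The compact set $K$ serves all genera and homology classes at once, which a diameter bound in terms of area does not provide. Hence for the integrable complex structure all non-constant curves ending on $L$ are determined by a fixed bounded piece of the pair $(\hatC,L)$. Defining invariants from these moduli spaces also requires orientations and transversality or virtual techniques. We have not addressed these questions, and refer to \cite{L,ES} for them.

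\begin{thebibliography}{DSV}

\bibitem[AS]{AS} M.\,Abouzaid, P.\,Seidel, An open string analogue of Viterbo functoriality, Geom. Topol. 14 (2010), 627--718.

\bibitem[DSV]{DSV} D.-E.\,Diaconescu, V.\,Shende, C.\,Vafa, Large $N$ duality, Lagrangian cycles, and algebraic knots, arXiv:1111.6533.

\bibitem[DS]{DS} J.\,Duval, N.\,Sibony, Polynomial convexity, rational convexity, and currents, Duke Math. J. 79 (1995), 487--513.

\bibitem[ES]{ES} T.\,Ekholm, V.\,Shende, Skeins on branes, arXiv:1901.08027.

\bibitem[EHS]{EHS} Y.\,Eliashberg, H.\,Hofer, D.\,Salamon, Lagrangian intersections in contact geometry, Geom. Funct. Anal. 5 (1995), 244--269.

\bibitem[GPS]{GPS} S.\,Ganatra, J.\,Pardon, V.\,Shende, Covariantly functorial wrapped Floer theory on Liouville sectors, arXiv:1706.03152.

\bibitem[GV]{GV} R.\,Gopakumar, C.\,Vafa, On the gauge theory/geometry correspondence, Adv. Theor. Math. Phys. 3 (1999), 1415--1443.

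\bibitem[Gr]{Gr} M.\,Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985), 307--347.

\bibitem[HW]{HW} L.\,H\"ormander, J.\,Wermer, Uniform approximation on compact sets in $\C^n$, Math. Scand. 23 (1968), 5--21.

\bibitem[IS]{IS} S.\,Ivashkovich, V.\,Shevchishin, Gromov compactness theorem for $J$-complex curves with boundary, Internat. Math. Res. Notices 2000, no. 22, 1167--1206. See also Section 5 of arXiv:math/9903047.

\bibitem[K]{K} S.\,Koshkin, Conormal bundles to knots and the Gopakumar-Vafa conjecture, arXiv:math/0503248.

\bibitem[L]{L} C.-C.\,M.\,Liu, Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov-Witten invariants for an $S^1$-equivariant pair, arXiv:math/0210257.

\bibitem[Oh]{Oh} Y.-G.\,Oh, Geometry of Liouville sectors and the maximum principle, arXiv:2111.06112.

\bibitem[OV]{OV} H.\,Ooguri, C.\,Vafa, Knot invariants and topological strings, Nuclear Phys. B 577 (2000), 419--438.

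\bibitem[R]{R} J.\,H.\,Rawnsley, A nonunitary pairing of polarizations for the Kepler problem, Trans. Amer. Math. Soc. 250 (1979), 167--180.

\bibitem[S]{S} J.-C.\,Sikorav, Some properties of holomorphic curves in almost complex manifolds, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, 165--189.

\bibitem[W]{W} E.\,Witten, Chern-Simons gauge theory as a string theory, in: The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 637--678.

\bibitem[Ye]{Ye} R.\,Ye, Gromov's compactness theorem for pseudo holomorphic curves, Trans. Amer. Math. Soc. 342 (1994), 671--694.

\end{thebibliography}

\end{document}
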